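\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\bP}{\mathbf P}
\newcommand{\bS}{\mathbf S}
\newcommand{\bN}{\mathbf N}
\newcommand{\X}{\mathcal X}
\newcommand{\Q}{\mathcal Q}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title{\bf Non-uniqueness in Inverse Elastic Scattering for Convex Bodies with a Single Shear Far-field Pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the shear part of the far-field pattern generated by one plane pressure wave does not determine an impenetrable elastic scatterer in $\R^3$, even among strictly convex bodies with real-analytic boundaries. Two constructions are given, both in nearly incompressible media. The first produces a rigid body and a Robin-type body of about half its diameter with the same shear pattern. The second produces two different cavities with the same shear pattern, and it applies to every Robin condition of finite stiffness. In both cases the patterns agree exactly, in all observation directions. The case of two rigid bodies remains open.
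\end{abstract}

\section{Introduction}

Elastic waves are used to probe the earth, engineering structures and soft tissue. They have a pressure and a shear component, which travel at different speeds and are converted into each other at boundaries. Often only one component is recorded, and for only one illumination. This paper asks whether such a measurement identifies an impenetrable scatterer. We begin with the formulation of the problem.

Let $D\subset\R^3$ be a smooth bounded domain with connected exterior. The exterior is filled with a homogeneous isotropic medium of unit density, with Lam\'e constants $\mu>0$, $3\lambda+2\mu>0$. At the frequency $\omega>0$ the displacement satisfies
\begin{equation}\label{navier}
\mu\Delta u+(\lambda+\mu)\nabla\divv u+\omega^2u=0\quad\text{in }\R^3\setminus\overline D .
\end{equation}
The wave numbers are $k_p=\omega/\sqrt{\lambda+2\mu}$ and $k_s=\omega/\sqrt\mu$. The incident field is the plane pressure wave
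\begin{equation}\label{plane}
u^{in}(x)=d\,e^{ik_px\cdot d},\qquad d\in\mathbb S^2 .
\end{equation}
Let $\sigma(u)=\lambda(\divv u)\mathbf I+\mu(\nabla u+\nabla u^\top)$, and let $\nu$ be the normal pointing out of $D$. We impose
\begin{equation}\label{bc}
\sigma(u)\nu=\eta\,u\quad\text{on }\partial D,
\end{equation}
with a constant stiffness $\eta\in[0,\infty]$. The value $\eta=0$ describes a \emph{cavity}, and $0<\eta<\infty$ a \emph{Robin scatterer}. For $\eta=\infty$ the condition means $u=0$, and $D$ is a \emph{rigid body}.

The scattered field $u^{sc}=u-u^{in}$ is the sum of its P-part $u_p^{sc}=-k_p^{-2}\nabla\divv u^{sc}$ and its S-part $u_s^{sc}=k_s^{-2}\curl\curl u^{sc}$. Kupradze's radiation condition requires each part to satisfy Sommerfeld's condition with its own wave number. Then
\[
u^{sc}_\tau(x)=\frac{e^{ik_\tau|x|}}{|x|}\,u_\tau^\infty(\hat x;D,\eta)+\mathcal O(|x|^{-2}),\qquad \hat x=x/|x|,\quad \tau=p,s .
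\]
The direct and inverse problems are the following.
\begin{description}
\item[(DP):] Given $(D,\eta)$, find $u$ satisfying \eqref{navier}--\eqref{bc} and the radiation condition.
\item[(IP):] Determine $D$ from $u_s^\infty(\hat x;D,\eta)$, $\hat x\in\mathbb S^2$, for one fixed $d$ and one fixed $\omega$.
\end{description}
Problem (DP) is uniquely solvable; see \cite{Ku}. We use only uniqueness, which for real $\eta$ and for $\eta=\infty$ follows from Betti's formula and Rellich's lemma.

When all incident directions are available, uniqueness is well understood. H\"ahner and Hsiao \cite{HH} proved it for the full far-field pattern. Gintides and Sini \cite{GS}, Hu, Kirsch and Sini \cite{HKS}, and Kar and Sini \cite{KS} showed that one type of scattered wave is enough. In particular, by \cite{KS}, the S-parts generated by the waves \eqref{plane} for all $d$ determine a Lipschitz cavity. For one incident wave there are uniqueness theorems in special classes. These include rigid balls and convex polyhedra, using the S-part for an incident shear wave \cite{HKS}, and rigid or traction-free polygons, using the full pattern \cite{EH,HRV}. Hu, Li, Liu and Sun \cite{HLLS} designed imaging schemes that use a single P-part, S-part or full pattern. In their Section 3.1 they state the conjecture that each of these data determines a rigid body. In their Section 6 they propose to extend the schemes to cavities and Robin scatterers. We know of no earlier example of two smooth bounded impenetrable bodies that share an S-part for one plane wave.

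In this work we show that (IP) is not uniquely solvable when $\lambda/\mu$ is large, as it is in rubber and soft tissue. All the bodies below are strictly convex and have real-analytic boundaries.
\begin{itemize}
\item A rigid body can have the same S-part as a Robin scatterer of about half its diameter (Theorem \ref{thmA}). Hence a single S-part does not determine a rigid body, or even its size, when the physical type is not known in advance.
\item Knowing the type does not restore uniqueness for any finite $\eta$. For cavities, and for every Robin condition, two different bodies have the same S-part (Theorem \ref{thmB}).
\end{itemize}
Thus the S-part form of the conjecture fails for every boundary condition in the family \eqref{bc}, except possibly the endpoint $\eta=\infty$. We do not settle that endpoint, which is the case stated in \cite{HLLS}.

The constructions use the breathing resonance of a spherical cavity in a nearly incompressible solid. This resonance goes back to Meyer, Brendel and Tamm \cite{MBT}; see \cite{LLZ} for a mathematical study of the related bubble resonance. The breathing motion is large and emits no shear wave. A small deformation of the boundary converts part of it into shear waves, with a phase that depends on the detuning from resonance. One real shape function therefore controls one real half of the complex S-part, and two bodies with different phases control all of it.

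The main analytical difficulty is that the far field depends on the shape through a map that damps high modes exponentially. We overcome it by solving (DP) on a circle in the complexified boundary. Relating the continuation of a scattered field to the complexified boundary is a classical idea in the study of the Rayleigh hypothesis \cite{Mi}.

The paper is organized as follows. Section \ref{sec2} describes the S-part of nearly spherical bodies as an analytic map between Banach spaces. Section \ref{sec3} compares a rigid body with a Robin scatterer, and Section \ref{sec4} compares two bodies of the same type. Section \ref{sec5} contains some remarks.

\section{Scattering by nearly spherical bodies}\label{sec2}

From now on we rescale so that $\mu=\omega=1$; this replaces $\eta$ by $\eta/(\mu k_s)$. Then
\[
k_s=1,\qquad k_p=\e,\qquad \lambda=\e^{-2}-2,
\]
and large $\lambda/\mu$ means small $\e>0$. We use spherical coordinates $(r,\theta,\varphi)$ with axis $d=(0,0,1)$. All displacement fields are axisymmetric and have no $\hat\varphi$-component.

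\subsection{Description of the far-field maps}

Let $P_n$ be the Legendre polynomials and $c_n=4^{-n}\binom{2n}{n}$. Put
\[
L_n=P_n/c_n,\qquad Y_n=r^{-n-1}L_n(\cos\theta),\qquad Z_n=\frac{r^{-n}L_n'(\cos\theta)}{2n-1}.
\]
We normalize the spherical Hankel functions by $g_n(x)=ix^{n+1}h_n^{(1)}(x)/(2n-1)!!$. These functions are entire, and
\begin{equation}\label{g}
g_0=e^{ix},\qquad g_n(0)=1,\qquad g_n'=\frac{x\,g_{n-1}}{2n-1},\qquad g_n''-\frac{2n}{x}g_n'+g_n=0 .
\end{equation}
The recursion gives $g_n=1+\mathcal O(1/n)$ and $g_n'=\mathcal O(1/n)$, locally uniformly in $\C$. The Wronskian relation gives $\im(\overline{g_n}g_n')\ne0$ for $x>0$. The outgoing pressure and shear modes are
\[
\bP_n=\nabla\big(g_n(\e r)Y_n\big)\quad(n\ge0),\qquad \bS_n=\curl\curl\big(x\,g_n(r)Y_n\big)\quad(n\ge1).
\]

For $\rho>0$, let $\X$ be the Banach space of complex sequences $b=(b_n)_{n\ge1}$ with norm $\sum(n+1)^2\rho^{-n}|b_n|$. Let $\X'=\{b\in\X:b_1=0\}$, and let $\Q$ be the space of real sequences in $\X'$.

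The following coefficients will describe the response of a ball of radius $a$ in the limit $\e=0$. For a rigid ball they are
\begin{equation}\label{rigidcoef}
s_D(a)=-\frac34\,a\,e^{-ia},\qquad \gamma^D_n=-\frac{3(1-ia)}{4a^2g_{n-1}(a)} .
\end{equation}
For finite $\eta$, put $\kappa_n=2n+4+\eta a$ and
\begin{align}
\Delta_n(a)&=a\,g_n'(a)\big[(n+1)\kappa_n(2+\eta a-2n)-(2+\eta a)a^2\big]+a^2g_n(a)\big[(2n+1)\kappa_n-a^2\big],\label{Delta}\\
s(a)&=-\frac{3a^3(2a^2+\eta a\kappa_1)}{2\Delta_1(a)} .\label{s}
\end{align}
The notation $s'$ always means the derivative in $a$ with $\eta$ fixed. The \emph{resonant radius} $a_0>0$ is defined by $a_0^2=4+\eta a_0$, that is, $\eta=a_0-4/a_0$. We write
\begin{equation}\label{robincoef}
v=a_0^2,\quad w_0=\frac{v^2}{v+4},\quad M(t)=\frac1{1-it},\quad
\gamma_n=\frac{(n-1)\big[2(v+2)n+v(v+4)\big]}{2a_0^3\,\Delta_n(a_0)} .
\end{equation}
At $a=a_0$ we have $\kappa_n=2n+v$. Thus $\Delta_n(a_0)$ is a real linear combination of $g_n'(a_0)$ and $g_n(a_0)$ in which the second coefficient is positive. Together with \eqref{g}, this gives
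\begin{equation}\label{Dnz}
\Delta_n(a_0)\ne0\quad(n\ge1),\qquad \Delta_n(a_0)=2vn^2+\mathcal O(n).
\end{equation}
Consequently $\gamma_n^D$ and $\gamma_n$ are nonzero for $n\ge2$, and both have nonzero limits as $n\to\infty$.

\begin{thm}\label{thmF}
Let $a_*>0$ and $0<\rho\le a_*/10$.

\smallskip\noindent{\rm(i)} For $(\e,a,q)\in\R^2\times\Q$ near $(0,a_*,0)$, consider the rigid body bounded by
\begin{equation}\label{surfD}
|x|^2=a^2+Q(x),\qquad Q=\sum_{n\ge2}q_nZ_n .
\end{equation}
There is a real-analytic map $b^D(\e,a,q)\in\X$ such that $u_s^{sc}=\sum b^D_n\bS_n$ when $\e>0$. At $\e=0$, $q=0$,
\[
b^D=(s_D(a),0,0,\dots),\qquad (\partial_qb^D)\dot q=(\gamma_n^D\dot q_n)_{n\ge2}\in\X'.
\]

\noindent{\rm(ii)} Let $a_*\ge2$ and $t_*\in\R$. For $(\e,a_0,t,\xi,q)\in\R^4\times\Q$ near $(0,a_*,t_*,0,0)$, consider the body of stiffness $\eta=a_0-4/a_0$ bounded by
\begin{equation}\label{surfR}
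|x-\xi d|^2=a^2+\e^2Q(x),\qquad a=a_0+\e w_0t,\qquad Q=\sum_{n\ge2}q_nY_n .
\end{equation}
There is a real-analytic map $b^R(\e,a_0,t,\xi,q)\in\X$ such that $u_s^{sc}=\sum b^R_n\bS_n$ when $\e>0$. At $\e=\xi=0$, $q=0$,
\[
b^R=(s(a_0),0,0,\dots),\qquad (\partial_qb^R)\dot q=(M(t)\gamma_n\dot q_n)_{n\ge2}\in\X',\qquad
\partial_\e b^R_1=w_0t\,s'(a_0)+C,
\]
where $C$ does not depend on $t$.
\end{thm}

\begin{rem}
In \eqref{surfD} and \eqref{surfR} we mean the part of the level set near the sphere $r=a_*$. It is real-analytic and $C^2$-close to that sphere, so it bounds a strictly convex body of revolution. The essential point of the theorem is that the shape $q$ and the data $b$ are measured in the same norm. Moreover, one value of $\rho$ can serve for bodies of different radii and centres.
\end{rem}

\subsection{Proof of Theorem \ref{thmF}}

For a vector field $f$ put $f_\pm=f_r\pm if_\theta$. Let $\zeta=e^{i\theta}$ and $z=r\zeta$, and regard $z$ and $r$ as independent complex variables. In these variables
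\[
(\nabla\phi)_\pm=\partial_\pm\phi,\qquad \partial_+=\partial_r,\qquad \partial_-=\partial_r+\frac{2z}{r}\partial_z .
\]
Also $x_\pm=r$, $d_\pm=\zeta^{\mp1}$, $2x_3=z+r^2/z$, and $2f\cdot\tilde f=f_+\tilde f_-+f_-\tilde f_+$. Write $\Phi[u]=\lambda\divv u$. The usual formulas for the strain in spherical coordinates give, for a meridional vector $N$,
\begin{equation}\label{stress}
(\sigma(u)N)_\pm=\Big[\Phi[u]+\frac{\partial_-u_++\partial_+u_-}{2}+\frac{u_++u_-}{2r}\Big]N_\pm+\Big[\partial_\pm u_\pm-\frac{u_\pm}{r}\Big]N_\mp .
\end{equation}
The reflection $\theta\mapsto-\theta$ becomes $(z,r)\mapsto(r^2/z,r)$. It preserves scalar fields and interchanges $f_+$ and $f_-$.

For large $n$ the modes $\bP_n$ and $\bS_n$ are almost proportional. We therefore replace $\bS_n$ by
\begin{equation}\label{N}
\bN_n=\bS_n+n\bP_n=\nabla(G_nY_n)+g_n(r)Y_n\,x,\qquad G_n=rg_n'(r)-n\big(g_n(r)-g_n(\e r)\big).
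\end{equation}
Here we used $\curl\curl(x\psi)=\nabla(\psi+x\cdot\nabla\psi)+x\psi$ for $\Delta\psi=-\psi$. We have
\[
\Phi[\bS_n]=0,\qquad \Phi[\bP_n]=-(1-2\e^2)\,g_n(\e r)Y_n .
\]
These formulas define $\Phi$, and hence $\sigma$, also at $\e=0$.

For $j=0,1,2$, let $A^j$ be the Banach algebra of series $f=\sum_{m\in\mathbb Z}f_mz^m$ on the circle $|z|=\rho$, with norm $\sum(1+|m|)^j\rho^m|f_m|$. Let $\Pi_0$ and $\Pi_1$ be the projections onto the powers $m\le0$ and $m\le-1$, respectively. We say that a sequence $F_n(z,r,\e)$ has \emph{order} $k$ if $z^nF_n$ is holomorphic and locally uniformly $\mathcal O(n^k)$ on
\[
|z|<a_*/4,\qquad |r-a_*|<a_*/2,\qquad |\e|<1 .
\]

We need four lemmas.

\begin{lem}\label{lem1}
The sequences $Y_n$ and $Z_n$ have order $0$. For $u=\bP_n$ or $\bN_n$, the component $u_+$ has order $0$, and $u_-$ and $\Phi[u]$ have order $1$. If $F_n$ has order $k\le2$, then
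\[
(b,r(\cdot),\e)\longmapsto\sum_nb_nF_n(z,r(z),\e)
\]
is a holomorphic map from $\X\times\{\|r-a_*\|_{A^2}<a_*/4\}\times\{|\e|<1\}$ into $A^{2-k}$.
\end{lem}

\begin{proof}
The Fourier expansion of the Legendre polynomials reads
\begin{equation}\label{Leg}
L_n(\cos\theta)=\zeta^{-n}p_n(\zeta),\qquad p_n(\zeta)=\sum_{l=0}^n\frac{c_lc_{n-l}}{c_n}\zeta^{2l}.
\end{equation}
The coefficients of $p_n$ lie in $(0,1]$, by Vandermonde's identity. On the set considered, $|\zeta|<1/2$. Hence
\[
z^nY_n=\frac{p_n(\zeta)}{r},\qquad z^nZ_n=\frac{2\zeta\,(np_n-\zeta p_n')}{(2n-1)(1-\zeta^2)}
\]
are bounded. By Cauchy's estimates, $\partial_+$ preserves the order and $\partial_-$ raises it by one. The functions $g_n$ and $G_n$ are locally uniformly bounded. The assertions about orders now follow from \eqref{N}.

The Taylor coefficient of $z^i(r-a_*)^l$ in $z^nF_n$ is at most $Cn^k(a_*/5)^{-i}(a_*/3)^{-l}$. Since $\rho\le a_*/10$, the function $z^nF_n(z,r(z),\e)$ is holomorphic in $(r(\cdot),\e)$, with values in $A^2$ and norm $\mathcal O(n^k)$. Finally, $\|z^{-n}\|_{A^{2-k}}=(n+1)^{2-k}\rho^{-n}$, and summation over $n$ gives the last assertion.
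\end{proof}

On the sphere $r=a$, a field of \emph{degree} $n$ with \emph{coefficients} $(A,B)$ is $A\,L_n\hat r+B\,\partial_\theta L_n\hat\theta$. For $n\ge1$ we set
\[
E=A+nB,\qquad W=\frac{A-nB}{n+1}.
\]
For $n=0$ we set $E=A$ and omit $W$.

\begin{lem}\label{lem2}
Let $\rho\le a/5$ and $j\in\{1,2\}$. Let $f$ be the sum of the fields of degree $n\ge0$ with data $(E_n,W_n)$. Then $(E_n,W_n)_n\mapsto(\Pi_0f_+,\Pi_1f_-)$ is an isomorphism from the space with norm
\[
\sum_n(n+1)^j(a/\rho)^n\big(|E_n|+|W_n|\big)
\]
onto $\Pi_0A^j\times\Pi_1A^{j-1}$.
\end{lem}

\begin{proof}
In degree $0$ the image is $(E,0)$. In degree $n\ge1$, formula \eqref{Leg} gives
\begin{equation}\label{lead}
f_+=\zeta^{-n}\big[Ep_n-B\zeta p_n'\big],\qquad f_-=\zeta^{-n}\big[(n+1)Wp_n+B\zeta p_n'\big],
\end{equation}
where $\zeta=z/a$ and $|B|\le|E|+|W|$. Keeping only the terms in $\zeta^{-n}$ defines a surjective isometry. The remaining terms define an operator of norm at most $\sum_{l\ge1}2(1+2l)(\rho/a)^{2l}<1$.
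\end{proof}

We write $(A,B)\wedge(\tilde A,\tilde B)=A\tilde B-B\tilde A$. In the next lemma, the incident wave at $\e=0$ means the field $u=d$ with $\Phi=-x_3$.

\begin{lem}\label{lem3}
Let $\e=0$, and put $g=g_n(a)$ and $\dot g=a\,g_n'(a)$. The coefficients on $r=a$ are as follows; the last line has degree $1$.
\[
\begin{array}{c|c|c}
 & u & \sigma(u)\hat r-\eta u\\ \hline
\bP_n & a^{-n-2}\big(-(n+1),\,1\big) & a^{-n-3}\big((n+1)\kappa_n-a^2,\,-\kappa_n\big)\\
\bS_n & a^{-n-2}\big(n(n+1)g,\,\dot g-ng\big) & a^{-n-3}\big(n(n+1)(2\dot g-\kappa_ng),\,(n\kappa_n-a^2)g-(2+\eta a)\dot g\big)\\
d & (\tfrac12,\tfrac12) & -\tfrac12(a+\eta,\,\eta)
\end{array}
\]
In the two columns, respectively,
\begin{align}
\bS_n\wedge\bP_n&=\frac{n+1}{2n-1}\,a^{-2n-2}g_{n-1}(a), & d\wedge\bP_1&=\tfrac32a^{-3},\label{wD}\\
\bS_n\wedge\bP_n&=a^{-2n-6}\Delta_n(a), & d\wedge\bP_1&=\tfrac32a^{-5}(2a^2+\eta a\kappa_1).\label{wR}
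\end{align}
\end{lem}

\begin{proof}
The first column follows from the definitions and \eqref{g}. If $u=U(r)L_n\hat r+V(r)\partial_\theta L_n\hat\theta$ and $\Phi[u]=\phi(r)L_n$, then $\sigma(u)\hat r$ has coefficients $\big(\phi+2U',\,V'+(U-V)/r\big)$. This gives the second column, after $g_n''$ is eliminated by \eqref{g}. Multiplying out gives \eqref{wD} and \eqref{wR}.
\end{proof}

\begin{lem}\label{lem4}
Let $r(z)$ and $f_\pm(z)$ be holomorphic in $\rho<|z|<2a_*$ and continuous up to $|z|=\rho$, with $|r(z)-a_*|\le a_*/8$. Suppose that
\[
f_\pm(z)=f_\mp\big(r(z)^2/z\big)\quad\text{for }|z|=3a_*/2 .
\]
If $\Pi_0f_+=0$ and $\Pi_1f_-=0$ on $|z|=\rho$, then $f_\pm\equiv0$.
\end{lem}

\begin{proof}
Both functions extend holomorphically to $|z|<2a_*$, and $f_+(0)=0$. On the disc $|z|\le3a_*/2$, the maximum of $\max_\pm|f_\pm|$ is attained on the boundary. There $|r(z)^2/z|<a_*$, so the maximum is also attained at an interior point. One of the two functions is therefore constant, and by the hypothesis the other equals the same constant. This constant is $f_+(0)=0$.
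\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem \ref{thmF}]
The base point means $\e=\xi=0$, $q=0$, $a=a_*$, and in case (ii) also $t=t_*$.

\smallskip\noindent\emph{Step 1: the complexified boundary.} The equation of the surface is
\begin{equation}\label{curve}
r^2-\xi(z+r^2/z)+\xi^2-a^2-\varpi\,Q(z,r)=0,
\end{equation}
with $\varpi=1$, $\xi=0$ in case (i), and $\varpi=\e^2$ in case (ii). At the base point the $r$-derivative of the left side is $2a_*$. By Lemma \ref{lem1} and the implicit function theorem, \eqref{curve} has a solution $r(z)\in A^2$ near $a_*$ which depends analytically on the parameters.

\smallskip\noindent\emph{Step 2: the boundary residual.} The unknowns are $(\alpha_0,\alpha,b)\in\C\times\X\times\X$. Put
\[
\tilde u=\sum_{n\ge1}(\alpha_n\bP_n+b_n\bN_n).
\]
In case (i), let $u=u^{in}+\alpha_0\bP_0+\tilde u$, and let $f$ be the value of $u$ at $(z,r(z))$. By Lemma \ref{lem1}, $(f_+,f_-)\in A^2\times A^1$ depends analytically on all the variables.

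In case (ii), put $X=x-\xi d$ and $R=|X|$. The vector $N=X-\frac12\e^2\nabla Q$ is an outward normal. The boundary condition reads $T[u]=0$, where
\[
T[u]=\sigma(u)N-\eta|N|u,\qquad |N|=(N_+N_-)^{1/2}.
\]
On the curve $r=r(z)$ we have $N_\pm\in A^1$. In \eqref{stress}, for $u=\bP_n$ or $\bN_n$, the first bracket has order $1$. The second has order $0$ for the upper sign and order $2$ for the lower sign. Hence $(T[\tilde u]_+,T[\tilde u]_-)\in A^1\times A^0$, with analytic dependence on all the variables.

The monopole and the incident wave need separate treatment, because their tractions are singular as $\e\to0$. Let $u_0=\nabla(e^{i\e R}/R)$. A direct computation gives
\[
\sigma(u_0)X-\eta R\,u_0=m(R)X,\qquad m(R)=e^{i\e R}R^{-3}\big[(4+\eta R)(1-i\e R)-R^2\big].
\]
Since $a=a_0+\e w_0t$, the quotient $m(a)/\e$ is analytic, and it equals $-(t+i)$ at $\e=0$. On the curve, $R^2=a^2+\e^2Q$. Thus $T[u_0]$ is a holomorphic function of $X_\pm$, $\e^2Q$ and $\e^2\partial_\pm Q$, which reduces to $m(a)X$ when $\e^2Q$ and $\e^2\partial_\pm Q$ vanish. Therefore
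\[
T[u_0]=m(a)X+\e^2\mathcal R,
\]
where $\mathcal R_\pm\in A^1$ depend analytically on the parameters and vanish for $q=0$.

At $\e=0$ we have $m(a_0)=0$ and $m'(a_0)=-(v+4)/a_0^4$. The hoop stress of $u_0$ at $R=a_0$ is $-(v+2)/a_0^3$. Taking the first variation of $T[u_0]$, we obtain
\begin{equation}\label{R0}
\mathcal R\big|_{\e=0}=\frac1{2a_0^4}\Big[-(v+4)\,Q\,\hat r+(v+2)\,\partial_\theta Q\,\hat\theta\Big]\quad\text{on }R=a_0 .
\end{equation}
In this formula the spherical coordinates are centred at $\xi d$.

Next, $\sigma(u^{in})=(i/\e)\mathbf I+\tilde\sigma$, where $\tilde\sigma$ is entire in $(\e,x_3)$ and equals $-x_3\mathbf I$ at $\e=0$. We take
\begin{equation}\label{ansatz}
u=u^{in}+\e^{-2}\mathcal M\,u_0+\tilde u,\qquad \mathcal M=\frac{\e\alpha_0-i}{m(a)/\e}.
\end{equation}
The factor $\mathcal M$ is analytic and equals $M(t)$ at $\e=0$. The singular terms cancel, and $T[u]$ equals
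\begin{equation}\label{f}
f=\alpha_0X+\mathcal M\mathcal R-\frac{i\e}2\nabla Q+\tilde\sigma N-\eta|N|u^{in}+T[\tilde u].
\end{equation}
So $(f_+,f_-)\in A^1\times A^0$ is analytic in all the variables, including at $\e=0$.

\smallskip\noindent\emph{Step 3: the projected equation.} Let $k=0$ in case (i) and $k=1$ in case (ii). We solve
\begin{equation}\label{proj}
(\Pi_0f_+,\Pi_1f_-)=0\quad\text{in }\Pi_0A^{2-k}\times\Pi_1A^{1-k}.
\end{equation}
At the base point this equation is affine in $(\alpha_0,\alpha,b)$, and its linear part acts degree by degree. In degree $0$ it is multiplication by a nonzero constant. In degree $n\ge1$ it is given by a matrix sending $(\alpha_n,b_n)$ to $(E_n,W_n)$.

By \eqref{lead}, the numbers $a^nE_n$ and $(n+1)a^nW_n$ are the values of $z^nf_+$ and $z^nf_-$ at $z=0$. These have orders $k$ and $k+1$, so the entries of the matrix are $\mathcal O(n^ka^{-n})$. Its determinant has modulus $\frac{2n}{n+1}a^{2k}|\bS_n\wedge\bP_n|$. By \eqref{wD}, \eqref{wR} and \eqref{Dnz}, this is at least $c\,n^{2k}a^{-2n}$ for some $c>0$ and all $n\ge1$. The inverse matrix is therefore $\mathcal O(n^{-k}a^n)$.

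Lemma \ref{lem2} now shows that the linear part is an isomorphism. By the implicit function theorem, \eqref{proj} has a solution $(\alpha_0,\alpha,b)$ that depends analytically on the parameters. We define $b^D$ and $b^R$ to be its last component.

\smallskip\noindent\emph{Step 4: the boundary condition.} The series for $Q$ and $\tilde u$, and the differentiated series occurring in $f$, converge uniformly on
\[
\rho\le|z|\le2a_*,\qquad |r-a_*|\le a_*/4 .
\]
For $|z|\le2\rho$ this follows from their orders. For $|z|\ge2\rho$ we also have $|r^2/z|\ge2\rho$, and \eqref{Leg} bounds the $n$-th mode by $(2\rho)^{-n}$ times a power of $n$.

By Rouch\'e's theorem, for parameters near the base point, \eqref{curve} has exactly one root $r(z)$ with $|r-a_*|<a_*/8$ for each such $z$. This root is holomorphic in the annulus and extends the function of Step 1. Equation \eqref{curve} is invariant under $(z,r)\mapsto(r^2/z,r)$. By uniqueness of the root, $r(r(z)^2/z)=r(z)$ for $|z|=3a_*/2$.

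Hence $f_\pm$ satisfy the hypotheses of Lemma \ref{lem4}, and $f$ vanishes on the whole curve. The points $(re^{i\theta},r)$ of the real meridian of the surface lie on this curve. So $f=0$ on the real surface, both for $\e>0$ and for $\e=0$.

For $\e>0$, the potentials of $u-u^{in}$ are series of outgoing spherical waves converging in $|x|>\rho$. Such series are radiating, and their far fields can be computed term by term \cite[Chapter 2]{CK}. Thus $u$ is the solution of (DP), and the S-part of its scattered field is $\sum b_n\bS_n$.

\smallskip\noindent\emph{Step 5: the derivatives.} In each degree we eliminate the coefficient of $\bP_n$ by taking the wedge product with $\bP_n$. At $\e=\xi=0$, $q=0$, only degree $1$ is excited, and $b_1=-(d\wedge\bP_1)/(\bS_1\wedge\bP_1)$. By Lemma \ref{lem3} this is $s_D(a)$ in case (i) and $s(a_0)$ in case (ii).

In case (i), write this solution as $u=UL_1\hat r+V\partial_\theta L_1\hat\theta$, so that $U(a)=V(a)=0$. From $\divv u=0$ we get $U'(a)=0$. From $\curl\bS_1=-g_1r^{-2}\partial_\theta L_1\,\hat\varphi$ we get
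\[
V'(a)=-s_D(a)g_1(a)/a^2=\frac{3(1-ia)}{4a}.
\]
The derivative of $f$ with respect to $q_n$ is $Z_n\partial_ru/(2a)$. It has degree $n$ and coefficients $\big(0,\,V'(a)a^{-n-1}/(2n-1)\big)$. By \eqref{wD}, it changes only $b_n$ among the shear coefficients, at the rate $-V'(a)/(a\,g_{n-1}(a))=\gamma_n^D$.

In case (ii), by \eqref{R0} and \eqref{f}, the derivative of $f/a_0$ with respect to $q_n$ has degree $n$ and coefficients $\frac12M(t)a_0^{-n-6}\big(-(v+4),\,v+2\big)$. The coefficients of $\bP_n$ at $a=a_0$ are $a_0^{-n-3}\big(n(\kappa_n+2),-\kappa_n\big)$, and
\[
(v+4)\kappa_n-(v+2)n(\kappa_n+2)=-(n-1)\big[2(v+2)n+v(v+4)\big].
\]
By \eqref{wR}, the rate of change of $b_n$ is $M(t)\gamma_n$.

Finally, for $\xi=0$ and $q=0$, the body in case (ii) is the ball of radius $a$, and the degrees decouple for every $\e$. The system in degree $1$ has coefficients that are analytic in $(\e,a)$ and do not otherwise involve $t$. Its solution $b_1$ equals $s(a)$ at $\e=0$. The chain rule gives the formula for $\partial_\e b_1^R$.
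\end{proof}

\section{Non-uniqueness for a rigid body of unknown type}\label{sec3}

In this section we show that a rigid body and a much smaller Robin scatterer can have the same S-part.

\subsection{Description of Construction A}

\begin{thm}\label{thmA}
Let $K>0$ and $\delta>0$. There is $\e_0>0$ with the following property. For every $\e=k_p/k_s\in(0,\e_0)$, there exist a finite $\eta>K$ and strictly convex bodies of revolution $D$ and $\Omega$, with real-analytic boundaries, such that
\[
\overline\Omega\subset D,\qquad \Big|\frac{\diam D}{\diam\Omega}-2\Big|<\delta,
\]
and, for the incident wave \eqref{plane},
\[
u_s^\infty(\hat x;D,\infty)=u_s^\infty(\hat x;\Omega,\eta)\quad\text{for all }\hat x\in\mathbb S^2 .
\]
\end{thm}

The bodies are obtained as follows.

\medskip
\noindent\begin{tabularx}{\textwidth}{>{\bfseries}lX}
\toprule
Construction A & A rigid body and a Robin scatterer.\\ \midrule
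Step 1 & Choose a rigid ball and a resonant Robin ball with the same shear dipole at $\e=0$.\\ \midrule
Step 2 & Choose the detuning $t$ so that, in every degree $n\ge2$, deformations of the two balls emit shear waves with independent phases.\\ \midrule
Step 3 & For $\e>0$, adjust the radii to match degree $1$ and the shapes to match all other degrees.\\ \bottomrule
\end{tabularx}

\subsection{Proof of Theorem \ref{thmA}}

The first lemma lets two real shape functions control one complex far field.

\begin{lem}\label{lem5}
Let $(\gamma'_n)$ and $(\gamma''_n)$ be bounded complex sequences with $\inf_{n\ge2}|\im(\gamma_n'\overline{\gamma_n''})|>0$. Then $(q',q'')\mapsto(\gamma_n'q'_n-\gamma_n''q''_n)_{n\ge2}$ is a real-linear isomorphism from $\Q\times\Q$ onto $\X'$.
\end{lem}

\begin{proof}
In each degree the map is a real $2\times2$ matrix. The entries are bounded, and the determinants are bounded away from zero.
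\end{proof}

Since $g_1=e^{ia}(1-ia)$ and $a\,g_1'=a^2e^{ia}$, formula \eqref{Delta} gives $\Delta_1(a)=a^2e^{ia}(J_1-iJ_2)$, where
\begin{equation}\label{J}
J_1=18+15\eta a+2\eta^2a^2-(3+\eta a)a^2,\qquad J_2=a(18+3\eta a-a^2).
\end{equation}
At $a=a_0$ we have $J_1=v^2-10$, $J_2=2a_0(v+3)$ and $2a^2+\eta a\kappa_1=v^2-8$. The dipole of the resonant ball is therefore
\begin{equation}\label{sR}
s_R(a_0)=-\frac32\,a_0e^{-ia_0}\Lambda(a_0),\qquad \Lambda(a_0)=\frac{a_0^4-8}{a_0^4-10-2ia_0(a_0^2+3)} .
\end{equation}
Here $s_R(a_0)$ denotes $s(a_0)$ with $\eta=a_0-4/a_0$.

\begin{lem}\label{lem6}
There is a sequence of pairs $(a,a_0)$, with $a_0\to\infty$ and $a/a_0\to2$, at which $s_D(a)-s_R(a_0)$ vanishes and has an invertible derivative as a map $\R^2\to\C$.
\end{lem}

\begin{proof}
As $a_0\to\infty$, we have $\Lambda=1+\mathcal O(a_0^{-1})$ and $\Lambda'=\mathcal O(a_0^{-2})$. By \eqref{rigidcoef} and \eqref{sR},
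\[
\frac{s_D(a)}{s_R(a_0)}=\frac{a}{2a_0\Lambda}\,e^{-i(a-a_0)} .
\]
This equals $1$ exactly when $a=2a_0|\Lambda|$ and
\[
\Theta(a_0):=2a_0|\Lambda|-a_0+\arg\Lambda\in2\pi\mathbb Z .
\]
Since $\Theta'\to1$, there is a sequence of solutions tending to infinity. At such a solution, the Jacobian determinant of $\big(\log|s_D/s_R|,\,\arg(s_D/s_R)\big)$ with respect to $(a,a_0)$ is $-\Theta'/a$. It is nonzero for large $a_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Choose a pair $(a,a_0)$ from Lemma \ref{lem6} so far out that $a>a_0>2$, $a_0-4/a_0>K$ and $|a/a_0-2|<\delta$. Take $\rho=a_0/10$. We apply Theorem \ref{thmF}(i) at the radius $a$ and Theorem \ref{thmF}(ii) at the radius $a_0$, with this same $\rho$.

The numbers $\gamma_n\overline{\gamma_n^D}$, $n\ge2$, are nonzero and have a nonzero limit. Since $\arg M(t)=\arctan t$, the product of $M(t)$ with any one of them, or with the limit, is real for at most one $t$. Fix $t$ outside this countable set. Then Lemma \ref{lem5} applies to $\gamma_n^D$ and $M(t)\gamma_n$.

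Consider the equation
\[
b^D(\e,a,q')-b^R(\e,a_0,t,0,q'')=0\quad\text{in }\X=\C\oplus\X'
\]
for the unknowns $(a,a_0,q',q'')\in\R^2\times\Q^2$. It holds at $\e=0$, $q'=q''=0$, and the chosen radii. By Theorem \ref{thmF}, its derivative there is block diagonal. The block $\R^2\to\C$ is invertible by Lemma \ref{lem6}, and the block $\Q^2\to\X'$ is invertible by Lemma \ref{lem5}.

The implicit function theorem gives a solution for all small $\e$. For $\e>0$, the bodies \eqref{surfD} and \eqref{surfR} then have the same field $u_s^{sc}$ outside $D$, and hence the same S-part of the far field. As $\e\to0$, they converge to the chosen concentric balls, and $\eta$ converges to $a_0-4/a_0$. This gives the remaining assertions.
\end{proof}

\section{Non-uniqueness for cavities and Robin scatterers}\label{sec4}

We now fix the stiffness in advance and require both bodies to have it.

\subsection{Description of Construction B}

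\begin{thm}\label{thmB}
Let $0\le\eta<\infty$. There is $\e_0>0$ with the following property. For every $\e=k_p/k_s\in(0,\e_0)$, there exist strictly convex bodies of revolution $\Omega_1$ and $\Omega_2$, with real-analytic boundaries and different volumes, such that for the incident wave \eqref{plane},
\[
u_s^\infty(\hat x;\Omega_1,\eta)=u_s^\infty(\hat x;\Omega_2,\eta)\quad\text{for all }\hat x\in\mathbb S^2 .
\]
As $\e\to0$, both bodies converge to the ball of radius $a_0$.
\end{thm}

\begin{rem}
For cavities, $a_0=2$, which is $2/k_s$ in physical units. Thus uniqueness fails even near a ball whose diameter is less than one shear wavelength.
\end{rem}

Both bodies will be close to resonance, with different detunings. Their radii then differ by a quantity of order $\e$, and so do their shear dipoles. To first order, no deformation corrects this mismatch. We correct it at second order, by moving one body a distance of order $\sqrt\e$.

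\medskip
\noindent\begin{tabularx}{\textwidth}{>{\bfseries}lX}
\toprule
Construction B & Two scatterers with the same stiffness.\\ \midrule
Step 1 & Take balls with detunings $t_1\ne t_2$ and centres $0$ and $\xi d$.\\ \midrule
Step 2 & Choose the shapes so that the S-parts agree in all degrees $n\ge2$.\\ \midrule
Step 3 & Choose $\xi$ and $t_2$ so that they also agree in degree $1$.\\ \bottomrule
\end{tabularx}

\subsection{Proof of Theorem \ref{thmB}}

Throughout, $a_0\ge2$ is fixed and omitted from the arguments of $b^R$. We take $\rho=a_0/10$ and write $s=s(a_0)$, $s'=s'(a_0)$. By \eqref{sR}, $s\ne0$.

\begin{lem}\label{lem7}
For every $\eta\ge0$ we have $\im(s'/s)<0$ and $\re(\gamma_2/s)\ne0$.
\end{lem}

\begin{proof}
The numerator in \eqref{s} is real. From \eqref{J}, at $a=a_0$ we have $J_2'=3v-6$ and $a_0J_1'=v^2-11v+4$. Hence
\[
-\im\frac{s'}s=1+\frac{J_2J_1'-J_1J_2'}{J_1^2+J_2^2}
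=\frac{2(v+3)(3v^2-5v+4)+(v^2-10)(v+1)(v-4)}{J_1^2+J_2^2}.
\]
This is positive because $v\ge4$.

The quotient $\gamma_2/s$ is a nonzero real multiple of $\Delta_1\overline{\Delta_2}$. Inserting $g_2=e^{ia}(1-ia-a^2/3)$ in \eqref{Delta} gives
\[
\Delta_2(a_0)=-\tfrac23\,v\,e^{ia_0}\big[v^2+6v+6+ia_0(v^2+4v-6)\big].
\]
It follows that
\[
\re(\Delta_1\overline{\Delta_2})=\tfrac23v^2\big(v^4+8v^3+16v^2+24v+60\big)>0 .\qedhere
\]
\end{proof}

By Lemma \ref{lem7} there are real numbers $\beta>0$, $\tau_*$ and $c$ such that
\begin{equation}\label{consts}
s'/s=-\beta(\tau_*+i),\qquad \gamma_2/s\in(1+ic)\R .
\end{equation}
Since $M(t)\in(1+it)\R$, for $t\ne-c$ we have
\begin{equation}\label{tau}
M(t)\gamma_2/s\in(\tau+i)\R,\qquad\text{where }(\tau+c)(t+c)=1+c^2 .
\end{equation}

Put $y=\cos\theta$. Since $g_n(r)\sim(-ir)^ne^{ir}/(2n-1)!!$ as $r\to\infty$, the far field of $\sum b_n\bS_n$ is $-2\sin\theta\,\mathcal F[b](y)\,\hat\theta$, where
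\[
\mathcal F[b](y)=\sum_{n\ge1}\frac{(-i)^{n-1}}{2\,(2n-1)!!}\,b_nL_n'(y)=b_1-\frac{4i}3b_2\,y+\cdots .
\]
The map $\mathcal F:\X\to C[-1,1]$ is bounded. The polynomials $L_n'$ are orthogonal for the average
\[
\langle F\rangle=\frac34\int_{-1}^1F(y)(1-y^2)\,dy,
\]
and $\langle1\rangle=1$, $\langle y^2\rangle=1/5$. In particular, $b_1=\langle\mathcal F[b]\rangle$, and $b_2$ is a fixed multiple of $\langle y\mathcal F[b]\rangle$.

\begin{lem}\label{lem8}
For small $\xi$ and $q$,
\[
\mathcal F[b^R(0,t,\xi,q)](y)=e^{-i\xi y}\big(s+B\,y+\mathcal G(y)\big),
\]
where $B\in iM(t)\gamma_2\R$ and $\langle\mathcal G\rangle=\langle y\mathcal G\rangle=0$.
\end{lem}

\begin{proof}
At $\e=0$ the surface is the sphere $|X|=a_0$. By Step 4 in the proof of Theorem \ref{thmF}, the residual \eqref{f} vanishes on it. We have $\tilde u=\nabla\phi+\sum b_n\bS_n$, where $\phi$ is harmonic, $\phi=\mathcal O(|x|^{-2})$, and $\Phi[\tilde u]=-\phi$. The second term is a divergence-free radiating solution of the vector Helmholtz equation. The function $Q$ is real, harmonic and $\mathcal O(|x|^{-3})$.

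Expanding about $\xi d$ (see \cite[Chapters 2 and 6]{CK}), we have, for $|X|>\rho+|\xi|$,
\[
\phi=\sum_{n\ge1}\hat\alpha_nY_n(X),\qquad \sum_{n\ge1}b_n\bS_n(x)=\sum_{n\ge1}\hat b_n\bS_n(X),\qquad Q=\sum_{n\ge2}\hat q_nY_n(X),
\]
with real $\hat q_n$. The constant in $x_3=X_3+\xi$ affects only degree $0$, and \eqref{R0} is linear in $Q$. So the equations of degree $n\ge1$ about $\xi d$ are exactly those solved in Step 5 of that proof. They give $\hat b_1=s$ and $\hat b_n=M(t)\gamma_n\hat q_n$ for $n\ge2$. Translation by $\xi d$ multiplies the shear far field by $e^{-i\xi y}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Choose $\tau_1,\tau_2$ on opposite sides of $-c$ with $\tau_1+\tau_2=2\tau_*$. Let $t_1,t_2$ be the corresponding values in \eqref{tau}. Then
\begin{equation}\label{sign}
(t_1-t_2)(\tau_1-\tau_2)=-\frac{(1+c^2)(\tau_1-\tau_2)^2}{(\tau_1+c)(\tau_2+c)}>0 .
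\end{equation}
We keep $\tau_1$ fixed and let $\tau_2$ vary near its chosen value. Put
\[
b^1=b^R(\e,t_1,0,q^1),\qquad b^2=b^R(\e,t_2,\xi,q^2).
\]

We first match the degrees $n\ge2$. The equations $b^1_n=b^2_n$, $n\ge2$, hold at $\e=\xi=0$, $q^1=q^2=0$. Since $t_1\ne t_2$, we have $\im(M(t_1)\overline{M(t_2)})\ne0$. By Theorem \ref{thmF} and Lemma \ref{lem5}, their derivative with respect to $(q^1,q^2)$ is an isomorphism. They therefore define $q^1,q^2$ as analytic functions of $(\e,\xi,\tau_2)$, which vanish when $\e=\xi=0$.

It remains to solve the single complex equation
\[
\mathcal B(\e,\xi,\tau_2):=b^1_1-b^2_1=0 .
\]
We have $\mathcal B(0,0,\tau_2)=0$. Since $\partial_qb_1^R=0$ at $\e=\xi=0$, $q=0$, Theorem \ref{thmF} gives
\begin{equation}\label{Be}
\partial_\e\mathcal B(0,0,\tau_2)=w_0(t_1-t_2)s' .
\end{equation}

Now let $\e=0$. By Lemma \ref{lem8},
\[
\mathcal F[b^1]=s+B_1y+\mathcal G_1,\qquad \mathcal F[b^2]=e^{-i\xi y}(s+B_2y+\mathcal G_2).
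\]
By analyticity both functions equal $s+\mathcal O(\xi)$, so $B_j$ and $\mathcal G_j$ are $\mathcal O(\xi)$. The equation in degree $2$ says that $\langle y\mathcal F[b^1]\rangle=\langle y\mathcal F[b^2]\rangle$. This gives
\[
B_1=B_2-i\xi s+\mathcal O(\xi^2).
\]
For $\xi\ne0$ write $B_j=-i\xi s\,y_j$. Then $y_1-y_2=1+\mathcal O(\xi)$, and $y_j\in(\tau_j+i)\R$ by Lemma \ref{lem8} and \eqref{tau}. Hence
\[
y_j=\frac{\tau_j+i}{\tau_1-\tau_2}+\mathcal O(\xi).
\]
Expanding $e^{-i\xi y}$ and using $\langle\mathcal G_2\rangle=\langle y\mathcal G_2\rangle=0$, we obtain
\begin{equation}\label{Bx}
\mathcal B(0,\xi,\tau_2)=\frac{s\xi^2}{10}+\frac{i\xi B_2}{5}+\mathcal O(\xi^3)
=\frac{s\xi^2}{10}\,\frac{\tau_1+\tau_2+2i}{\tau_1-\tau_2}+\mathcal O(\xi^3).
\end{equation}

Put $\e=\delta^2$ and $\xi=\varsigma\delta$. By \eqref{Be} and \eqref{Bx}, the function
\[
\mathcal E(\delta,\varsigma,\tau_2)=\frac{10(\tau_1-\tau_2)}{s\,\delta^2}\,\mathcal B(\delta^2,\varsigma\delta,\tau_2)
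\]
is analytic at $\delta=0$. By \eqref{consts},
\[
\mathcal E(0,\varsigma,\tau_2)=-H\,(\tau_*+i)+\varsigma^2(\tau_1+\tau_2+2i),\qquad H=10\beta w_0(t_1-t_2)(\tau_1-\tau_2).
\]
At the chosen value of $\tau_2$, we have $H>0$ by \eqref{sign}, and $\mathcal E$ vanishes for $\varsigma=\sqrt{H/2}$. At this zero,
\[
\partial_\varsigma\mathcal E=4\varsigma(\tau_*+i),\qquad \partial_{\tau_2}\mathcal E\in\varsigma^2+(\tau_*+i)\R .
\]
These two numbers are linearly independent over $\R$. The implicit function theorem gives real $\varsigma(\delta)$ and $\tau_2(\delta)$ with $\mathcal E=0$ for all small $\delta$.

Thus $b^1=b^2$ for every small $\e>0$. By Theorem \ref{thmF}, the two bodies \eqref{surfR} have the same S-part, and they converge to the ball of radius $a_0$. Their volumes are $\frac43\pi(a_0+\e w_0t_j)^3+\mathcal O(\e^2)$, $j=1,2$. These are different for small $\e$, because $t_1-t_2$ stays away from zero.
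\end{proof}

\section{Concluding remarks}\label{sec5}

We have shown that one S-part of the far field can be shared by two convex analytic scatterers, both when the boundary condition is unknown and when it is a known condition of finite stiffness. The theorem of \cite{KS} for cavities therefore cannot be reduced from all incident pressure waves to one. The examples also concern imaging. Scheme R of \cite{HLLS} assumes that different reference shapes have different far-field patterns. For cavities and Robin scatterers observed through the S-part, this assumption is not automatic, and no method based on these data can separate the bodies of Theorem \ref{thmB}.

The P-parts in our examples are different. By \eqref{ansatz}, the pressure potential of a resonant body contains a monopole of strength $\e^{-2}(M(t)+o(1))$, and all its other terms are bounded on a fixed sphere. This strength differs between the bodies of Theorem \ref{thmB}, and the rigid body of Theorem \ref{thmA} has no such term. Our results therefore do not contradict uniqueness for the P-part or for the full pattern. They also say nothing about incident shear waves or moderate values of $\lambda/\mu$.

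The conjecture for two rigid bodies remains open. The present method does not reach it, because a rigid ball has no breathing resonance and $|s_D(a)|$ is strictly increasing. Theorem \ref{thmB} does restrict the possible proofs. A proof for the S-part that covers all Lam\'e constants and incident pressure waves must use a property of the condition $u=0$ that is lost at every finite stiffness, however large.

\begin{thebibliography}{99}
\bibitem{CK} D. Colton and R. Kress, \emph{Inverse Acoustic and Electromagnetic Scattering Theory}, 2nd ed., Springer, Berlin, 1998.
\bibitem{EH} J. Elschner and G. Hu, Uniqueness and factorization method for inverse elastic scattering with a single incoming wave, arXiv:1904.05093.
\bibitem{GS} D. Gintides and M. Sini, Identification of obstacles using only the scattered P-waves or only the scattered S-waves, \emph{Inverse Probl. Imaging} 6 (2012), 39--55.
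\bibitem{HH} P. H\"ahner and G. C. Hsiao, Uniqueness theorems in inverse obstacle scattering of elastic waves, \emph{Inverse Problems} 9 (1993), 525--534.
\bibitem{HKS} G. Hu, A. Kirsch and M. Sini, Some inverse problems arising from elastic scattering by rigid obstacles, \emph{Inverse Problems} 29 (2013), 015009.
\bibitem{HLLS} G. Hu, J. Li, H. Liu and H. Sun, Inverse elastic scattering for multiscale rigid bodies with a single far-field pattern, arXiv:1310.3516.
\bibitem{HRV} G. Hu, V. Rana and M. Vashisth, Uniqueness in inverse elastic scattering from traction-free polygonal obstacles with a single incoming wave, arXiv:2610.11535.
\bibitem{KS} M. Kar and M. Sini, On the inverse elastic scattering by interfaces using one type of scattered waves, arXiv:1311.4142.
\bibitem{Ku} V. D. Kupradze et al., \emph{Three-dimensional Problems of the Mathematical Theory of Elasticity and Thermoelasticity}, North-Holland, Amsterdam, 1979.
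\bibitem{LLZ} H. Li, H. Liu and J. Zou, Minnaert resonances for bubbles in soft elastic materials, \emph{SIAM J. Appl. Math.} 82 (2022), 119--141.
\bibitem{MBT} E. Meyer, K. Brendel and K. Tamm, Pulsation oscillations of cavities in rubber, \emph{J. Acoust. Soc. Am.} 30 (1958), 1116--1124.
\bibitem{Mi} R. F. Millar, The Rayleigh hypothesis and a related least-squares solution to scattering problems for periodic surfaces and other scatterers, \emph{Radio Science} 8 (1973), 785--796.
\end{thebibliography}

\end{document}
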